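\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Qh}{\widehat Q}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal recovery of multivariate functional principal components from a variational posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\centering Abstract}
{\footnotesize
Bayesian multivariate functional principal component analysis can be carried out by fitting an unconstrained factor model and orthogonalising the fit afterwards. The theorem that supports this practice is algebraic, and does not relate the result to the process that generated the data. A statistical version is proved here for mean-field variational inference, with $n$ subjects and about $m$ noisy, irregularly timed measurements per curve, under a Gaussian model of finite rank. When the posterior covariances of the scores are included in the orthogonalisation, the eigenfunctions are recovered with squared error of order $n^{-1}+(nm)^{-2\beta/(2\beta+1)}$. This is the minimax rate. It is attained for every $m\ge2$ and every smoothness $\beta>1$ up to the order of the spline penalty, with no logarithmic loss and no knowledge of the smoothness, the exact rank, the mean or the noise levels. When these covariances are omitted, as in the published procedure, the eigenfunctions of a different operator are estimated. That procedure can be inconsistent for any fixed $m$, and is rate-optimal precisely when $m$ is at least of order $\sqrt n$. Under a rank condition across variables, a single measurement per curve is enough for the corrected procedure.
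}

\section{Introduction}

Longitudinal studies often record several variables on each subject, at a few irregular times. Multivariate functional principal component analysis (mFPCA) summarises such data by orthonormal eigenfunctions and uncorrelated scores \citep{happ}. \citet{nrr}, henceforth NRR, proposed a fast Bayesian approach. They fit a spline factor model by mean-field variational inference, with no orthogonality constraints, and then orthogonalise the posterior means. The last step rests on their Theorem~3.1, a multivariate form of a result of \citet{ngr}, which states that a non-orthogonal expansion of a set of curves determines a unique orthonormal expansion with uncorrelated scores. Post-processing of posterior means is also used in later work \citep{jaoua}.

That theorem takes the curves as given. It leaves open whether the decomposition obtained from sparse and noisy data is close to the true one, how close it is, and whether the answer depends on which of many well-fitting expansions the algorithm returns.

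For other estimators, rates are well studied in the univariate case. \citet{hall} found the optimal rate for eigenfunctions under sparse sampling, and \citet{cai} described the transition from sparse to dense sampling. Reduced-rank spline estimators were analysed by \citet{paul} and, for bounded numbers of measurements and without logarithmic loss, by \citet{he}. \citet{yan} obtained minimax rates from sparse to dense designs for a sieve covariance estimator, allowing infinite rank and a growing index. In these results the amount of smoothing is set using the true smoothness. For several correlated curves, \citet{belhakem} treats a separable covariance with shared observation times and known noise levels. We know of no convergence theory for orthogonalised variational estimates.

In this article, we turn the theorem of NRR into a statement about the data. Our main result, Theorem~\ref{thm:main}, shows that every variational fit whose objective is close to the maximum yields the same decomposition up to the minimax error, and that this is the true decomposition. The rate formula is the familiar one. What is new is that orthogonalising a mean-field posterior attains it, for multivariate curves, adaptively, with an overfitted rank and at all sampling frequencies. One change to the orthogonalisation is needed: the average posterior covariance of the scores must be added to the sample covariance of their posterior means. Theorem~\ref{thm:bias} shows that the change is necessary, by identifying what the original procedure estimates. Theorem~\ref{thm:one} treats a single measurement per curve, where univariate analysis is impossible.

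Several ingredients are borrowed. The shrinkage of predicted scores is well known \citep{yao,gajardo}, and adding their conditional covariance is the usual EM update \citep{james}. Bounds for variational posteriors through a trial distribution are due to \citet{alquier}, \citet{yang} and \citet{zhang}. The use of concentrated estimators as tests follows \citet{gine}, and \citet{pati} for factor models. Our argument applies these ideas to the \emph{sample covariance of the latent curves}, rather than to a model parameter. Given the curves, all the measurements are independent, so this quantity can be tested at a precision governed by $nm$ rather than $n$.

Section~\ref{sec:example} gives an elementary example of the difficulty. Section~\ref{sec:model} sets out the decomposition and the model, Section~\ref{sec:vb} states the results, and Section~\ref{sec:disc} discusses their limits. Proofs are in the Appendix.

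\section{Motivating example}\label{sec:example}

Consider two variables whose curves are constant in time, so that a subject is a Gaussian vector in $\R^2$ with covariance $\Sigma_0$. Each coordinate is measured $m$ times, with noise variances collected in a diagonal matrix $\Omega$. Even if all parameters are known, the posterior means of the subjects have covariance
\begin{equation}\label{eq:toy}
\Sigma_0(\Sigma_0+\Omega/m)^{-1}\Sigma_0=\bigl(\Sigma_0^{-1}+\Sigma_0^{-1}\Omega\Sigma_0^{-1}/m\bigr)^{-1}.
\end{equation}

\emph{Rotation.} Let $\Sigma_0$ have eigenvalues $2,1$ and eigenvectors $(1,\pm1)/\sqrt2$, and let $\Omega=\diag(3,1)$. In this eigenbasis, the inverse of \eqref{eq:toy} has diagonal entries $1/2+1/(2m)$ and $1+2/m$, and off-diagonal entry $1/(2m)$. The leading eigenvector of \eqref{eq:toy} therefore misses that of $\Sigma_0$ by the angle
\begin{equation}\label{eq:angle}
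\vartheta_m=\tfrac12\arctan\frac{2}{m+3}.
\end{equation}

\emph{Reversal.} Let $\Sigma_0=\diag(2,1)$ and $\Omega=\diag(2m+5,1)$. Then \eqref{eq:toy} is diagonal with entries $4m/(4m+5)$ and $4m/(4m+4)$, so the two components change places.

Neither effect diminishes as the number of subjects grows. We will show that both occur for the variational algorithm itself.

\section{Multivariate functional principal components analysis}\label{sec:model}

\subsection{Karhunen--Lo\`eve representation}

Let $\Hs=L^2([0,1])^p$, and write $f^{(j)}$ for the $j$th element of $f\in\Hs$. We use $\|\cdot\|$ for $L^2$ norms of functions and for the Hilbert--Schmidt norm of operators, and $|\cdot|$ for the Euclidean norm. Eigenfunctions are compared up to sign, through $d(f,f')=\min_\pm\|f\pm f'\|$. A collection $h=(h_1,\dots,h_L)$ of elements of $\Hs$ is regarded as a linear map $\R^L\to\Hs$, with adjoint $h^*$.

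Curves $x_i=\mu+h\zeta_i$, $i=1,\dots,n$, have sample covariance operator $hZh^*$, where $Z$ is the sample covariance matrix of the $\zeta_i$, with divisor $n-1$. An expansion of the centred curves in orthonormal functions has uncorrelated scores exactly when those functions diagonalise $hZh^*$. This is the content of Theorem~3.1 of NRR. Uniqueness holds up to sign and order, for the components with positive variance, provided that these variances are distinct. The statistical question is thus how well $hZh^*$ is determined by the data.

\subsection{Sampling scheme and Bayesian model}

Fix $p$, $L$, a penalty order $r\ge2$, a smoothness $1<\beta\le r$ and a constant $B$. We make the following assumptions on the data $X$.
\begin{itemize}
\item[(A1)] The true curves are $x_i^0=\mu_0+h_0z_i$, $i=1,\dots,n$, with $n\ge2$ and $z_i\sim\mathrm N(0,I_L)$. Each $\mu_0^{(j)}$ and $h_{0l}^{(j)}$ has H\"older norm of order $\beta$ at most $B$. The rank of $h_0$ may be smaller than $L$.
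\item[(A2)] We observe times $t_{ia}^{(j)}$ with density $g_j$ and responses
\[
y_{ia}^{(j)}=x_i^{0(j)}(t_{ia}^{(j)})+\sigma_{0j}\xi_{ia}^{(j)},\qquad a=1,\dots,n_i^{(j)},
\]
where $\xi_{ia}^{(j)}\sim\mathrm N(0,1)$. All scores, times and errors are independent, and $g_j$ and $\sigma_{0j}^2$ take values in $[1/B,B]$.
\item[(A3)] The counts are deterministic, $n_i^{(j)}\ge m$ for all $i,j$, and $\sum_{i,j}n_i^{(j)}\le Bnm$.
\end{itemize}
Let $P_0$ be the law of this experiment. The population covariance $\Sigma_0=h_0h_0^*$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $\psi_l$. The sample covariance of the unobserved curves $x_i^0$ is denoted by $\Sigma_n^0$.

The Bayesian model is that of NRR, with equally spaced knots. It has curves $x_i=\mu+h\zeta_i$, independent scores $\zeta_i\sim\mathrm N(0,I_L)$ and noise variances $\sigma_j^2$. Each $\mu^{(j)}$ and $h_l^{(j)}$ lies in the space $\mathcal S_K$ of splines of degree $2r-1$ on $K$ equal cells. Each has its own smoothing variance $\tau^2$ and, independently, the Gaussian prior with density proportional to
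\begin{equation}\label{eq:prior}
\exp\bigl\{-|b(f)|^2/(2\sigma_b^2)-\|\partial^rf\|^2/(2\tau^2)\bigr\},\qquad f\in\mathcal S_K .
\end{equation}
Here $b(f)\in\R^r$ holds the coefficients of the polynomial part of $f$ in the O'Sullivan basis \citep{wand}; NRR use $r=2$. That part is obtained by orthogonally projecting the B-spline coefficients of $f$, so the stability of B-splines gives $|b(f)|\le C\|f\|$ uniformly in $K$. Every variance $v$ among the $\tau^2$ and $\sigma_j^2$ has the prior
\[
v\mid a\sim\text{Inverse-}\chi^2(1,1/a),\qquad a\sim\text{Inverse-}\chi^2(1,1/A^2),
\]
and $\sigma_b$ and $A$ are fixed. NRR give $K$ a uniform prior on a finite range. To adapt to the smoothness, we take $\pi(K)=2^{-K}$, $K\ge1$.

Throughout, we set
\[
N=nm,\qquad \kappa=N^{1/(2\beta+1)},\qquad \epsilon=(\kappa/N)^{1/2}=N^{-\beta/(2\beta+1)},\qquad \delta=\epsilon+n^{-1/2}.
\]
The statement $Y=O_P(s)$ means that, for each $\eta>0$, there are $C$ and $N_0$ such that $P_0(|Y|>Cs)\le\eta$ whenever $N\ge N_0$. These constants depend only on $\eta,p,L,r,\beta,B,\sigma_b$ and $A$. All bounds are therefore uniform over (A1)--(A3), and no relation between $n$ and $m$ is imposed.

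\section{Variational Bayes inference}\label{sec:vb}

\subsection{Background}

A mean-field distribution $Q$ fixes a value of $K$ and has one factor for all the spline coefficients, one for each $\zeta_i$, and one for each variance and auxiliary variable. Its objective is the evidence lower bound (ELBO), in which we include the term $\log\pi(K)$. Coordinate ascent makes the factors for the coefficients and the scores Gaussian.

We let $\Qh$ be \emph{any} mean-field distribution in which these factors are Gaussian and whose ELBO is within $\kappa$ of the supremum over all $K$ and $Q$. A tolerance of one will do, so $\Qh$ can be defined without knowing $\beta$. Let $\widehat h$ be the mean of $h$ under $\Qh$, and write the factor for $\zeta_i$ as $\mathrm N(\widehat\zeta_i,S_i)$.

\subsection{Post-inference orthogonalisation}

Let $\widehat Z$ be the sample covariance matrix of the $\widehat\zeta_i$, and put $\bar S=n^{-1}\sum_iS_i$. Up to quadrature, the procedure in Section~4.4 of NRR returns the eigenfunctions $\widehat\psi_l^{\,\circ}$ of the first of the operators
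\begin{equation}\label{eq:estimators}
\widehat\Sigma^\circ=\widehat h\,\widehat Z\,\widehat h^*,\qquad\qquad
\widehat\Sigma=\widehat h\,(\widehat Z+\bar S)\,\widehat h^*.
\end{equation}
We propose the eigenvalues $\widehat\lambda_l$ and eigenfunctions $\widehat\psi_l$ of the second. In the notation of NRR, this amounts to adding $D_\psi V_\psi^{\intercal}\bar SV_\psi D_\psi$ to the matrix $C_\zeta$ before its spectral decomposition. Since $\widehat Z+\bar S$ is the expectation of $Z$ under $\Qh$, the transformed scores are then uncorrelated in posterior expectation. Their posterior means need not be uncorrelated.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) with $m\ge2$.
\begin{itemize}
\item[(i)] $\|\widehat\Sigma-\Sigma_n^0\|=O_P(\epsilon)$ and $\|\widehat\Sigma-\Sigma_0\|=O_P(\delta)$.
\item[(ii)] $\max_l|\widehat\lambda_l-\lambda_l|=O_P(\delta)$, and $\widehat\lambda_l=O_P(\epsilon)$ for $l$ above the rank of $h_0$. If $\lambda_l>0$ is separated from all other eigenvalues by at least $\gamma$, then
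\[
d(\widehat\psi_l,\psi_l)^2=O_P\Bigl(\gamma^{-2}\bigl\{n^{-1}+(nm)^{-2\beta/(2\beta+1)}\bigr\}\Bigr).
\]
\item[(iii)] If $(h,\zeta_1,\dots,\zeta_n)$ is drawn from $\Qh$, or from the exact posterior, then $\|hZh^*-\Sigma_n^0\|=O_P(\epsilon)$, the probability now including the draw.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem of NRR says that two expansions of the same curves have the same orthogonalisation. Theorem~\ref{thm:main} says that two expansions that fit the same sparse and noisy data have the same orthogonalisation up to an error $\epsilon$, and that this is the one belonging to the true curves. When $m/n^{1/(2\beta)}\to\infty$, we have $\epsilon=o(n^{-1/2})$, so $\widehat\Sigma$ is asymptotically equivalent to the sample covariance of the fully observed curves. Part (iii) justifies orthogonalising each posterior draw, which is what NRR do for their MCMC output.
\end{remark}

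The rate cannot be improved. The next bound is of a known type \citep{hall,yan}; Appendix~\ref{app:lower} verifies it for our class.

\begin{proposition}\label{prop:lower}
Let $L\ge2$ and let $B$ be large enough. There is $c>0$ such that, for large $N$ and any design satisfying (A2) and (A3), every estimator $\widetilde\psi$ has $P_0\{d(\widetilde\psi,\psi_1)\ge c\delta\}\ge c$ for some model satisfying (A1) and (A2) with $\lambda_1-\lambda_2\ge1$.
\end{proposition}

\subsection{Orthogonalisation of posterior means alone}

Let $X_i$ be the data of subject $i$, and define the average conditional covariance operator
\[
\Gamma=\frac1n\sum_{i=1}^n\E_0\Cov_0(x_i^0\mid X_i).
\]

\begin{theorem}\label{thm:bias}
Assume (A1)--(A3) with $m\ge2$. Then $\|\Gamma\|\le C/m$ and
\[
\|\widehat\Sigma^\circ-(\Sigma_0-\Gamma)\|=O_P(\delta).
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
If $m\ge c\sqrt n$ for a fixed $c>0$, then $\|\widehat\Sigma^\circ-\Sigma_0\|=O_P(\delta)$. Conversely, let $p\ge2$, $L\ge2$ and $n_i^{(j)}=m\ge2$, and let $B$ be large enough.
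\begin{itemize}
\item[(i)] There is a fixed model for which, whenever $m=o(\sqrt n)$, we have $\delta=o(1/m)$ and $d(\widehat\psi_1^{\,\circ},\psi_1)\ge c'/m$ with probability tending to one, for a constant $c'>0$.
\item[(ii)] For each fixed $m$, there is a model with $\lambda_1=2$ and $\lambda_2=1$ for which $\langle\widehat\psi_1^{\,\circ},\psi_1\rangle\to0$ in probability as $n\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
The first claim is immediate. For the others, use the two models of Section~\ref{sec:example}, with any further variables having zero curves. In both, $\Sigma_0-\Gamma$ is \eqref{eq:toy}. If $m=o(\sqrt n)$, then $(m\epsilon)^{2\beta+1}=m^{\beta+1}/n^\beta\le(m^2/n)^\beta\to0$, so $\delta=o(1/m)$. In the first model, the leading eigengap of \eqref{eq:toy} is bounded below uniformly in $m$, so $\widehat\psi_1^{\,\circ}$ makes an angle $\vartheta_m+O_P(\delta)$ with $\psi_1$. This proves (i), and the second model gives (ii).
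\end{proof}

\begin{remark}
The true curves in these examples lie in every $\mathcal S_K$, so (i) and (ii) also hold for a fixed $K$ or for the uniform prior of NRR; see the remark in Appendix~\ref{app:evidence}. In their simulations with two periodic components and uniform times, the reflection $t\mapsto1-t$ preserves one eigenfunction and changes the sign of the other. This makes $\Gamma$ diagonal in the true eigenbasis, so no rotation is to be expected there.
\end{remark}

\subsection{One measurement per curve}

With one measurement per curve, univariate eigenfunctions are not identifiable, because a loading function $f$ cannot be distinguished from $|f|$. \citet[Proposition~5.2]{belhakem} shows that several channels observed at one shared time do not help in a separable model. The position changes when the variables have independent times and satisfy a functional form of the condition of \citet{anderson}. For $I\subset\{1,\dots,p\}$, let $h_0^I$ be the restriction of $h_0$ to the variables in $I$.

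\begin{theorem}\label{thm:one}
Assume (A1)--(A3) with $m=1$. Suppose that, for each $j$, there are disjoint sets $I,J$ of variables, not containing $j$, with $h_0^{I*}h_0^I\succeq I_L/B$ and $h_0^{J*}h_0^J\succeq I_L/B$. Then all conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

This result requires $p\ge3$ and that $L$ is the true rank.

\section{Discussion}\label{sec:disc}

Fitting first and orthogonalising afterwards loses nothing in rate, provided that the uncertainty in the scores is carried through the orthogonalisation. The correction uses matrices that the algorithm already computes. Without it, consistency generally requires $m\to\infty$, and the parametric rate requires $m\gtrsim n^{1/2}$ in place of $m\gtrsim n^{1/(2\beta)}$.

The results have four limits. First, the true process is Gaussian and of finite rank. Second, we assume $\beta>1$, which the truncation argument needs. Third, the theorems concern fits whose ELBO is near its supremum, and we do not prove that coordinate ascent finds one. Finally, (A3) asks for comparable sampling frequencies. If variable $j$ has $m_j\ge2$ measurements per subject, with the $m_j$ of different orders, the proof of Proposition~\ref{prop:lower} applies with $m=\min_jm_j$. Theorem~\ref{thm:main} then attains this bound after surplus measurements are discarded. We have not shown that the fit to all the data attains it.

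\section*{\LARGE Appendix}
\appendix

\section*{Background on norms and splines}

The letters $C$ and $c$ denote positive constants as in the definition of $O_P$, and $N$ is taken to be large. The differences of operators considered below have rank at most $2L+2$, so their operator, Hilbert--Schmidt and trace norms are equivalent. Since $\beta>1$,
\begin{equation}\label{eq:small}
\kappa\epsilon=\kappa^{1-\beta}\quad\text{and}\quad\kappa^3/N=(\kappa\epsilon)^2\quad\text{tend to zero as powers of }N.
\end{equation}

Let $\mathcal V_D\subset\Hs$ consist of the piecewise polynomials of degree at most $2r-1$ on $D$ equal cells, and let $P_D$ be the orthogonal projection onto it. Then $\mathcal S_K^p\subset\mathcal V_D$ when $K$ divides $D$. We have $\|f\|_\infty\le C\sqrt D\|f\|$ on $\mathcal V_D$, and $\|P_Df\|_\infty\le C\|f\|_\infty$ for bounded $f$. For $f$ in the H\"older ball of (A1), $\|f-P_Df\|\le CD^{-\beta}$.

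Each scalar function $f_0$ in that ball also has an approximant $f_*\in\mathcal S_K$ with
\begin{equation}\label{eq:approx}
\|f_*-f_0\|_\infty\le CK^{-\beta},\qquad\|\partial^rf_*\|_\infty\le CK^{r-\beta}.
\end{equation}
Indeed, a local quasi-interpolant \citep{deboor} differs on each cell by $O(K^{-\beta})$ from a Taylor polynomial of $f_0$ of degree less than $r$. Markov's inequality for polynomials then gives the second bound.

\section{The evidence bound and a change of measure}\label{app:evidence}

Write $\omega=(K,\theta,\zeta)$, where $\zeta$ collects the scores and $\theta$ the remaining parameters. Let $\Pi_X$ be the exact posterior. Let $\pi(X)$ and $\pi_0(X)$ be the densities of the responses, given the times, under the Bayesian model and under $P_0$. Define
\begin{equation}\label{eq:D}
\mathcal D(Q)=\log\pi_0(X)-\mathrm{ELBO}(Q)=\KL(Q\,\|\,\Pi_X)-\log\frac{\pi(X)}{\pi_0(X)}.
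\end{equation}

\begin{lemma}\label{lem:evidence}
For $Q=\Qh$ and for $Q=\Pi_X$, both $\max\{\mathcal D(Q),0\}$ and $\KL(Q\,\|\,\Pi_X)$ are $O_P(\kappa)$.
\end{lemma}

\begin{proof}
We construct a mean-field distribution $Q_*$ with $\E_0\mathcal D(Q_*)\le C\kappa$. Take $K=\lceil\kappa\rceil$, which costs $K\log2$, and put $\tau_*^2=K^{2r}/N$.

For each variance $v$, let $v_*$ be $\tau_*^2$ or $\sigma_{0j}^2$, as appropriate. Make $v$ uniform on $[v_*,(1+1/N)v_*]$ and its auxiliary variable uniform on $[a_*,2a_*]$, where $a_*=1+1/v_*$. The joint prior density is proportional to
\[
a^{-2}v^{-3/2}\exp\{-1/(2av)-1/(2A^2a)\}.
\]
On this rectangle, the exponent is bounded and the other factors are at least $N^{-C}$. These variables therefore contribute at most $C\log N$ to the divergence of $Q_*$ from the prior.

Let $V$ be the covariance operator of \eqref{eq:prior} on $(\mathcal S_K,\|\cdot\|)$ when $\tau=\tau_*$, and let $d_K=K+2r-1$ be the dimension. For each true function $f_0$, use the factor $\mathrm N\{f_*,(V^{-1}+NI)^{-1}\}$, with $f_*$ as in \eqref{eq:approx}. Then $\E_{Q_*}\|f-f_0\|^2\le C\epsilon^2$. For $\tau^2\in[\tau_*^2,2\tau_*^2]$, twice the divergence of this factor from \eqref{eq:prior} is at most
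\[
\langle f_*,V^{-1}f_*\rangle+d_K\log2+\log\det(I+NV).
\]
The first term is at most $C+CNK^{-2\beta}\le C\kappa$.

To bound the determinant, consider the splines orthogonal to all piecewise polynomials of degree less than $r$ on $k$ equal cells. They form a subspace of codimension at most $rk$, on which $\|f\|\le Ck^{-r}\|\partial^rf\|$ by the Poincar\'e inequality. Hence the $(rk+1)$th largest eigenvalue of $V$ is at most $C\tau_*^2k^{-2r}$. The case $k=1$ and the bound $|b(f)|\le C\|f\|$ also give $\|f\|\le C(|b(f)|+\|\partial^rf\|)$ on $\mathcal S_K$, so every eigenvalue is at most $C(1+\tau_*^2)$. Thus
\[
\log\det(I+NV)\le C\log N+r\sum_{k\le d_K}\log\{1+C(K/k)^{2r}\}\le C\kappa .
\]

Finally, let the factor for $\zeta_i$ be the conditional law of $z_i$ given $X_i$ under $P_0$. By Bayes' formula, the rest of $\mathcal D(Q_*)$ equals $\E_{Q_*}\log\{\pi_0(X\mid\zeta)/\pi(X\mid\theta,\zeta)\}$. When $X$ is drawn from $P_0$, the pair $(X,\zeta)$ has the law of $(X,z)$. The expectation of this term is therefore a sum of at most $BN$ divergences between univariate normal laws. It is bounded by
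\[
CN\,\E_{Q_*}\bigl(\|\mu-\mu_0\|^2+\|h-h_0\|^2+N^{-1}\bigr)\le C\kappa .
\]

So $\E_0\mathcal D(Q_*)\le C\kappa$. As $\E_0\{\pi(X)/\pi_0(X)\}=1$, \eqref{eq:D} shows that the negative part of $\mathcal D(Q_*)$ has expectation at most one. Hence $\mathcal D(Q_*)=O_P(\kappa)$. Both $\Qh$ and $\Pi_X$ satisfy $\mathcal D(Q)\le\mathcal D(Q_*)+\kappa$, and \eqref{eq:D} completes the proof.
\end{proof}

Let $\mathbb P$ be the joint law of $(\omega,X)$ under the Bayesian model, with times drawn as in (A2). For a set $\mathcal E$ of such pairs, write $\mathcal E_X=\{\omega:(\omega,X)\in\mathcal E\}$.

\begin{lemma}\label{lem:transfer}
For each $\eta\in(0,1)$ there is $A_\eta\ge1$ with the following property. If $u=\lceil A_\eta\kappa\rceil$ and $\mathbb P(\mathcal E)\le4e^{-u}$, then $P_0\{Q(\mathcal E_X)>\eta\}\le\eta$, for $Q=\Qh$ and for $Q=\Pi_X$.
\end{lemma}

\begin{proof}
The entropy inequality $\E_QF\le\KL(Q\,\|\,\Pi_X)+\log\E_{\Pi_X}e^F$, with $F=u1_{\mathcal E_X}$, gives
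\[
u\,Q(\mathcal E_X)\le\mathcal D(Q)+\log\Bigl[\frac{\pi(X)}{\pi_0(X)}\bigl\{1+e^u\Pi_X(\mathcal E_X)\bigr\}\Bigr].
\]
The quantity in square brackets has $P_0$-expectation $1+e^u\mathbb P(\mathcal E)\le5$. Now apply Markov's inequality and Lemma~\ref{lem:evidence}.
\end{proof}

\begin{remark}
Suppose that the prior on $K$ has a fixed finite support, and that the true functions are constants. Lemma~\ref{lem:evidence} then holds with any $K$ in the support, $f_*=f_0$ and $\tau_*=1$, at a total cost $O(\log N)$. The only other property of this prior used below is $\mathbb P(K>2u)\le e^{-u}$, which also holds.
\end{remark}

\section{Contraction of the latent sample covariance}\label{app:contraction}

Write $\Sigma_n=hZh^*$ and $\widetilde\zeta_i=(1,\zeta_i^{\intercal})^{\intercal}$. Standard Gaussian tail bounds show that, for a suitable $C$, the event
\begin{equation}\label{eq:scores}
\max_i|\widetilde\zeta_i|^2\le Cu,\qquad
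\Bigl\|\frac1n\sum_i\widetilde\zeta_i\widetilde\zeta_i^{\intercal}-I\Bigr\|\le C\Bigl(\sqrt{\frac un}+\frac un\Bigr)
\end{equation}
has prior probability at least $1-e^{-u}$.

\begin{proposition}\label{prop:draws}
Let $m\ge2$, and let $\eta$, $u$ and $Q$ be as in Lemma~\ref{lem:transfer}. With $P_0$-probability at least $1-3\eta$, the distribution $Q$ gives probability at least $1-\eta$ to the event that $K\le2u$, that \eqref{eq:scores} holds, and that
\begin{equation}\label{eq:draws}
\|\Sigma_n-\Sigma_n^0\|+\max_j|\sigma_j^2-\sigma_{0j}^2|\le C\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the statistics.} Put $R=(\log N)^2$, $\chi(y)=\max\{-R,\min(y,R)\}$ and $m'=\lfloor m/2\rfloor$. For each integer $D\in[2u,4u]$, choose a minimal $1/4$-net of the unit sphere of $\mathcal V_D$. The union $\mathcal F$ of these nets has at most $e^{Cu}$ elements. For $f\in\mathcal F$, define
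\[
U_{ia}(f)=\sum_{j=1}^p\chi(y_{ia}^{(j)})\,f^{(j)}(t_{ia}^{(j)})\big/g_j(t_{ia}^{(j)}).
\]
We use three kinds of array $W=(W_{ia})_{i\le n,\,a\le m'}$, each with a target $\Phi_W$:
\begin{align*}
W_{ia}&=U_{ia}(f), & \Phi_W&=n^{-1}\textstyle\sum_i\langle x_i,f\rangle,\\
W_{ia}&=U_{ia}(f)\,U_{i,m'+a}(f), & \Phi_W&=n^{-1}\textstyle\sum_i\langle x_i,f\rangle^2,\\
W_{ia}&=\chi(y_{ia}^{(j)})^2/g_j(t_{ia}^{(j)}), & \Phi_W&=n^{-1}\textstyle\sum_i\|x_i^{(j)}\|^2+\sigma_j^2 .
\end{align*}
There are at most $e^{Cu}$ arrays, and all entries satisfy $|W_{ia}|\le CR^2u$. Let $\overline W$ and $\overline{W^2}$ be the averages of the entries and of their squares.

\emph{Step 2: arbitrary curves.} Fix any continuous curves $x_i$ and noise levels $\sigma_j$, and generate the data from them. The entries of each array are then independent. By \eqref{eq:small}, $\epsilon|W_{ia}|\le1/2$. As in \citet{catoni}, the inequality $e^{s-s^2}\le1+s$ for $|s|\le1/2$ gives, for $\lambda=\pm\epsilon$,
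\[
\E\exp\Bigl\{\sum_{i,a}(\lambda W_{ia}-\lambda^2W_{ia}^2)\Bigr\}\le\exp\Bigl(\lambda\sum_{i,a}\E W_{ia}\Bigr).
\]
Since $u/(\epsilon N)\le C\epsilon$, a union bound shows that, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:dev}
|\overline W-\E\overline W|\le\epsilon\,\overline{W^2}+C\epsilon\qquad\text{for all arrays.}
\end{equation}

If $\chi$ were the identity, $\E\overline W$ would equal $\Phi_W$. Call subject $i$ \emph{large} if $\|x_i\|_\infty>R/2$, and suppose that $\max_j\sigma_j\le3\log N$. For a subject that is not large, a response is clipped with probability at most $2\exp\{-(\log N)^2/72\}$, and the resulting bias is smaller than any power of $1/N$. For a large subject, we use $|\E\chi(x+\sigma\xi)|\le|x|$ and $\E\chi(x+\sigma\xi)^2\le x^2+\sigma^2$. Together, these give
\begin{equation}\label{eq:clip}
|\E\overline W-\Phi_W|\le\frac1N+\frac Cn\sum_{i\text{ large}}\bigl(\|x_i\|^2+R^2\bigr).
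\end{equation}

\emph{Step 3: the Bayesian model.} Let $\mathcal Y$ be the event that all responses are at most $\log N$ in absolute value. Let $\mathcal E$ be the set of $(\omega,X)$ for which at least one of the following occurs:
\begin{itemize}
\item $K>2u$;
\item \eqref{eq:scores} fails;
\item \eqref{eq:dev} fails, with expectations taken given $\omega$;
\item $X\in\mathcal Y$ and $\mathbb P(\mathcal Y\mid\omega)\le e^{-u}$.
\end{itemize}
Then $\mathbb P(\mathcal E)\le4e^{-u}$. Take $(\omega,X)\notin\mathcal E$ with $X\in\mathcal Y$, so that $\mathbb P(\mathcal Y\mid\omega)>e^{-u}$. We show that \eqref{eq:clip} applies and that its right-hand side is $O(\epsilon)$.

First, $\sigma_j\le3\log N$, since otherwise $\mathbb P(\mathcal Y\mid\omega)\le2^{-N}$. Next, let $w_i$ be the sum over $j$ of the Lebesgue measure of $\{t:|x_i^{(j)}(t)|>\log N\}$. A measurement made in this set violates $\mathcal Y$ with probability at least $1/2$. Hence $\mathbb P(\mathcal Y\mid\omega)\le\exp\{-m\sum_iw_i/(2B)\}$, and
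\[
\sum_iw_i\le2Bu/m .
\]
By Markov's inequality for polynomials, a spline exceeds half its maximum modulus on an interval of length $c/K$. Each large subject thus has $w_i\ge c/u$, and their number $s$ is at most $Cu^2/m$.

If $s=0$, there is nothing more to prove. Otherwise $u/n\le su/n\le Cu^3/N\to0$, and \eqref{eq:scores} gives
\[
\sum_{i\text{ not large}}\widetilde\zeta_i\widetilde\zeta_i^{\intercal}\succeq\frac n2\,I .
\]
Fix $j$ and $t$, and let $v=(\mu^{(j)}(t),h_1^{(j)}(t),\dots,h_L^{(j)}(t))^{\intercal}$, so that $x_i^{(j)}(t)=v^{\intercal}\widetilde\zeta_i$. The last display yields $n|v|^2/2\le nR^2/4$. By \eqref{eq:scores} again, $\|x_i\|_\infty^2\le CR^2u$ for every $i$. Since $\|x_i\|^2\le p(\log N)^2+\|x_i\|_\infty^2w_i$,
\[
\frac1n\sum_{i\text{ large}}\bigl(\|x_i\|^2+R^2\bigr)\le\frac{CR^2}{n}\Bigl(s+u\sum_iw_i\Bigr)\le\frac{CR^2u^2}{N}\le CR^2u\,\epsilon^2=o(\epsilon).
\]
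We conclude that $|\overline W-\Phi_W|\le\epsilon\overline{W^2}+C\epsilon$ for all arrays.

\emph{Step 4: the true model.} With $P_0$-probability tending to one, $\mathcal Y$ occurs and no true curve is large. With probability at least $1-\eta$, we also have $n^{-1}\sum_i(1+|z_i|)^4\le C$. Condition on the $z_i$. Then $\E W_{ia}^2\le C(1+|z_i|)^4$, and $W_{ia}^2\le H$ for some $H\le CR^4u^2$. From $\E\exp(W_{ia}^2/H)\le1+2\E W_{ia}^2/H$ and a union bound, with probability at least $1-e^{-u}$ all arrays satisfy
\[
\overline{W^2}\le2\E\overline{W^2}+CHu/N\le C,
\]
where we used \eqref{eq:small}. Step~2, applied to the true curves, now gives $|\overline W-\Phi_W^0|\le C\epsilon$, where $\Phi_W^0$ is the target computed from $x_i^0$ and $\sigma_{0j}$.

\emph{Step 5: conclusion.} On the events of Step~4, every $\omega\notin\mathcal E_X$ satisfies $|\Phi_W-\Phi_W^0|\le C\epsilon$ for all arrays. By Lemma~\ref{lem:transfer}, $Q(\mathcal E_X)\le\eta$ with probability at least $1-\eta$.

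Given $\omega\notin\mathcal E_X$, choose a multiple $D$ of $K$ in $[2u,4u]$, so that $x_i\in\mathcal V_D$. Let $\bar x$ be the sample mean and $M=n^{-1}\sum_ix_i\otimes x_i$, and define $\bar x^0$ and $M^0$ likewise. The first two kinds of array and the net property give
\[
\|\bar x-P_D\bar x^0\|+\|M-P_DM^0P_D\|\le C\epsilon .
\]
The projections can be removed, because $\|x_i^0-P_Dx_i^0\|\le C\epsilon(1+|z_i|)$. As $\Sigma_n=\frac n{n-1}(M-\bar x\otimes\bar x)$, we obtain $\|\Sigma_n-\Sigma_n^0\|\le C\epsilon$. Finally, $n^{-1}\sum_i\|x_i^{(j)}\|^2$ is the trace of a diagonal block of $M$. It is therefore within $C\epsilon$ of its true value, and the third kind of array gives $|\sigma_j^2-\sigma_{0j}^2|\le C\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The following lemma passes from draws to the estimators in \eqref{eq:estimators}.

\begin{lemma}\label{lem:gauss}
Let $h$ be Gaussian in a finite-dimensional subspace of $\Hs^L$, with mean $\widehat h$. Let $Z$ be a positive semidefinite $L\times L$ matrix, independent of $h$, whose entries are polynomials of degree at most two in a Gaussian vector. If $\Psi$ is a fixed Hilbert--Schmidt operator and $P(\|hZh^*-\Psi\|>s)\le10^{-5}$, then
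\[
\|\widehat h(\E Z)\widehat h^*-\Psi\|\le(\sqrt2+\sqrt L)\,s .
\]
\end{lemma}

\begin{proof}
The coordinates of $F=hZh^*-\Psi$ are Gaussian polynomials of degree at most four. Their $L^4$ norms are at most nine times their $L^2$ norms, by hypercontractivity \citep[Theorem~5.10]{janson}. Minkowski's inequality gives $\E\|F\|^4\le9^4(\E\|F\|^2)^2$. By the Paley--Zygmund inequality, $\|F\|^2\ge\E\|F\|^2/2$ with probability at least $9^{-4}/4>10^{-5}$. Thus $\E\|F\|^2\le2s^2$.

By Jensen's inequality, the same bound holds with $\E Z$ in place of $Z$. Absorbing $(\E Z)^{1/2}$ into $h$, we may assume that $\E Z=I$. Put $\Delta=h-\widehat h$ and $V=\E\Delta\Delta^*$. Odd and even functions of $\Delta$ are uncorrelated, so
\[
2s^2\ge\|\widehat h\widehat h^*+V-\Psi\|^2+\E\|\Delta\Delta^*-V\|^2 .
\]
If $(v_k,e_k)$ are the eigenpairs of $V$, then $|\Delta^*e_k|^2$ is the squared norm of a centred Gaussian vector in $\R^L$. It has mean $v_k$, and hence variance at least $2v_k^2/L$. Summing over $k$ gives $\|V\|^2\le Ls^2$, and the triangle inequality finishes the proof.
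\end{proof}

Part (iii) of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:draws}. For part (i), take $\eta\le10^{-5}$ and apply Lemma~\ref{lem:gauss} under $\Qh$, with $\Psi=\Sigma_n^0$. Independence of the scores gives $\E_{\Qh}Z=\widehat Z+\bar S$, so $\|\widehat\Sigma-\Sigma_n^0\|=O_P(\epsilon)$. Moreover, $\E_0\|\Sigma_n^0-\Sigma_0\|^2\le C/n$. Part (ii) follows from Weyl's inequality, the bound $\operatorname{rank}\Sigma_n^0\le\operatorname{rank}h_0$, and the Davis--Kahan inequality $d(\widehat\psi_l,\psi_l)\le2^{3/2}\|\widehat\Sigma-\Sigma_0\|/\gamma$ \citep{yu}. \qed

\section{Proof of Theorem~\ref{thm:bias}}

Index the measurements of subject $i$, on all variables, by $a$. Let $h_{[a]}\in\R^L$ and $\sigma_{[a]}$ be the loading vector and noise level at measurement $a$. Given $\theta$ and $X_i$, the scores and the curve have covariances
\[
T_i=\Bigl(I+\sum_a\sigma_{[a]}^{-2}h_{[a]}h_{[a]}^{\intercal}\Bigr)^{-1}\qquad\text{and}\qquad G_i=hT_ih^*.
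\]
Let $\Gamma(h,\sigma)=n^{-1}\sum_i\E G_i$, with expectation over the times, so that $\Gamma=\Gamma(h_0,\sigma_0)$. A Gaussian conditional variance is the smallest error of a linear predictor, so
\begin{equation}\label{eq:blup}
\langle f,G_if\rangle=\min_w\Bigl\{\Bigl|h^*f-\sum_aw_ah_{[a]}\Bigr|^2+\sum_a\sigma_{[a]}^2w_a^2\Bigr\}.
\end{equation}
Call $(h,\sigma)$ \emph{regular} if $h$ is continuous and if $h$, $\sigma_j$ and $1/\sigma_j$ are bounded by a given constant.

\begin{lemma}\label{lem:lip}
If $(h,\sigma)$ and $(h',\sigma)$ are regular, then $\E\tr G_i\le C/m$ and
\[
\|\Gamma(h,\sigma)-\Gamma(h',\sigma)\|\le C\|hh^*-h'h'^*\|.
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$. In \eqref{eq:blup}, give weight $f^{(j)}(t)/\{(m-1)g_j(t)\}$ to $m-1$ measurements of each variable $j$, and weight zero to the rest. Then $\sum_aw_ah_{[a]}$ is unbiased for $h^*f$, and $\E\langle f,G_if\rangle\le C/m$. The same bound holds for the operator $G_i^{-a}$ obtained by deleting any one measurement $a$. Since $G_i$ acts on the range of $h$, the first claim follows.

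Write $h'h'^*-hh^*=\sum_kd_k\,e_k\otimes e_k$, with orthonormal continuous $e_k$. Let $w$ attain the minimum \eqref{eq:blup} for $h$. Using the same $w$ for $h'$ gives
\[
\langle f,(G_i'-G_i)f\rangle\le\sum_k|d_k|\Bigl(\langle e_k,f\rangle-\sum_aw_ae_{k[a]}\Bigr)^2\le2\sum_k|d_k|\Bigl(1+|w|^2\sum_ae_{k[a]}^2\Bigr).
\]
For each $a$, we have $|w|^2\le C\langle f,G_if\rangle\le C\langle f,G_i^{-a}f\rangle$. The last quantity is independent of the time of measurement $a$, and $\E e_{k[a]}^2\le B$. Hence $\E(|w|^2e_{k[a]}^2)\le C/m$. Averaging over $i$ and using (A3) gives the bound $C\sum_k|d_k|$. Exchanging $h$ and $h'$ completes the proof.
\end{proof}

In particular, $\|\Gamma\|\le C/m$. By Theorem~\ref{thm:main}, it remains to show that $\|\widehat h\bar S\widehat h^*-\Gamma\|=O_P(\delta)$. By Lemma~\ref{lem:gauss}, with the constant matrix $\bar S$, it suffices to prove
\begin{equation}\label{eq:goal}
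\|h\bar Sh^*-\Gamma\|\le C\delta
\end{equation}
outside a set of arbitrarily small $\Qh$-probability, with arbitrarily high $P_0$-probability. We may therefore assume the conclusions of Proposition~\ref{prop:draws}, and that $\|\Sigma_n^0-\Sigma_0\|\le Cn^{-1/2}$.

Let $k_i$ be the divergence of $\mathrm N(\widehat\zeta_i,S_i)$ from the conditional law of $\zeta_i$ given $\theta$ and $X_i$. The chain rule gives $\E_{\Qh}\sum_ik_i\le\KL(\Qh\,\|\,\Pi_X)$. By Lemma~\ref{lem:evidence} and Markov's inequality, we may assume that $\sum_ik_i\le C\kappa$. Every eigenvalue $s$ of $T_i^{-1/2}S_iT_i^{-1/2}$ satisfies $s-1-\log s\le2k_i$, and so $|s-1|\le C(\sqrt{k_i}+k_i)$. It follows that
\begin{equation}\label{eq:SvsT}
\|hS_ih^*-G_i\|\le C(\sqrt{k_i}+k_i)\tr G_i .
\end{equation}

\emph{Case 1: $\kappa\le\sqrt n$.} Here \eqref{eq:scores} gives $\|Z-I\|\le C\sqrt{\kappa/n}\to0$. Put $h'=hZ^{1/2}$, so that $h'h'^*=\Sigma_n$ and $\|h'h'^*-\Sigma_0\|\le C\delta$. With $D$ as in Step~5 above, the kernel of $P_D(\Sigma_n-\Sigma_0)P_D$ is bounded by $CD\delta\le C$, and that of $P_D\Sigma_0P_D$ is also bounded. So the kernel of $\Sigma_n$ is bounded, and the pairs $(h',\sigma_0)$ and $(h,\sigma)$ are regular.

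Replacing $(h,\sigma)$ by $(h',\sigma_0)$ multiplies the expression minimised in \eqref{eq:blup} by a factor within $C\sqrt{\kappa/n}$ of one, for every $w$. Combining this with Lemma~\ref{lem:lip}, we find
\[
\|\Gamma(h,\sigma)-\Gamma\|\le\frac Cm\sqrt{\frac\kappa n}+C\delta\le C\delta .
\]
For fixed regular $(h,\sigma)$, the $G_i$ are independent and bounded, act on a fixed space of dimension at most $L$, and satisfy $\E\|G_i\|^2\le C\E\tr G_i\le C/m$. Bernstein's inequality shows that
\[
\Bigl\|\frac1n\sum_iG_i-\Gamma(h,\sigma)\Bigr\|\le C\Bigl(\sqrt{\frac uN}+\frac un\Bigr)\le C\delta
\]
with probability at least $1-e^{-u}$ over the times. We apply Lemma~\ref{lem:transfer} to the set where $(h,\sigma)$ is regular and this bound fails, and so may assume that it holds. Then $n^{-1}\sum_i(\tr G_i)^2\le Cn^{-1}\sum_i\tr G_i\le C(1/m+\delta)$. By \eqref{eq:SvsT} and the Cauchy--Schwarz inequality,
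\[
\Bigl\|h\bar Sh^*-\frac1n\sum_iG_i\Bigr\|\le C\sqrt{\Bigl(\frac1m+\delta\Bigr)\frac\kappa n}+\frac{C\kappa}n\le C\delta,
\]
because $\kappa/n\le n^{-1/2}$. The last three displays give \eqref{eq:goal}.

\emph{Case 2: $\kappa>\sqrt n$.} Now $m=\kappa^{2\beta+1}/n>\kappa^{2\beta-1}$, so $1/m\le n^{-1/2}$ and $m/u$ grows as a power of $N$. Fix $i$, $j$ and $D\in[2u,4u]$. The matrix Chernoff inequality \citep[Theorem~1.1]{tropp} shows that, with probability at least $1-CDe^{-cm/D}$,
\[
\sum_af^{(j)}(t_{ia}^{(j)})^2\ge\frac m{2B}\|f^{(j)}\|^2\qquad\text{for all }f\in\mathcal V_D .
\]
With probability tending to one, this holds for all $i$, $j$ and $D$. Since the $\sigma_j$ are bounded by \eqref{eq:draws}, we get $T_i^{-1}\succeq cm\,h^*h$, and so $\tr G_i\le C/m$ for all $i$. By \eqref{eq:SvsT},
\[
\|h\bar Sh^*\|\le\frac C{nm}\sum_i(1+k_i)\le C\Bigl(\frac1m+\epsilon^2\Bigr)\le C\delta .
\]
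As $\|\Gamma\|\le C/m\le C\delta$, \eqref{eq:goal} holds again. \qed

\section{Proof of Theorem~\ref{thm:one}}

Repeat the proof of Proposition~\ref{prop:draws} with $m'=1$. Replace the second kind of array by $W_{i1}=U_{i1}(f)U_{i1}(f')$, with target $n^{-1}\sum_i\langle x_i,f\rangle\langle x_i,f'\rangle$. Here $f$ and $f'$ range over $1/4$-nets of the unit elements of $\mathcal V_D$ supported on two different variables. Given the curves, the two factors are independent, so Steps~2--4 are unchanged. Step~5 shows that every off-diagonal block of $\Sigma_n-\Sigma_n^0$ has norm at most $C\epsilon$.

Fix $j$ and the associated sets $I$ and $J$, and use superscripts to denote blocks. With probability tending to one, the sample covariance matrix of the $z_i$ lies between $I_L/2$ and $2I_L$. The $L$th singular value of $(\Sigma_n^0)^{JI}$ is then at least $1/(2B)$, and that of $\Sigma_n^{JI}$ is at least $1/(4B)$.

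Both operators have the form $\Sigma=ff^*$, where $f$ has $L$ columns. In each case $f^I$ and $f^J$ must have full column rank, so the Moore--Penrose inverse of $\Sigma^{JI}=f^Jf^{I*}$ is $(f^{I*})^+(f^J)^+$. Consequently
\[
\Sigma^{jj}=\Sigma^{jI}(\Sigma^{JI})^+\Sigma^{Jj}.
\]
Operators $F,F'$ of equal finite rank satisfy $\|F^+-F'^+\|\le3\|F^+\|\|F'^+\|\|F-F'\|$ \citep{wedin}. The diagonal blocks therefore also differ by at most $C\epsilon$. This establishes Proposition~\ref{prop:draws} for $m=1$, and the proof of Theorem~\ref{thm:main} applies without change. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Take zero mean and unit noise variances, and let only the first variable have nonzero loadings. It suffices to prove the bound for $\epsilon$ and for $n^{-1/2}$ separately.

Let $k=\lceil\kappa\rceil$, and let $\phi\ne0$ be smooth, supported in $(0,1)$ and of integral zero. For $v\in\{-1,1\}^k$ and a small $c_0>0$, consider the rank-one model with loading
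\[
h_v(t)=1+c_0k^{-\beta}\sum_{s=1}^kv_s\,\phi(kt-s+1).
\]
These functions are positive, satisfy (A1), and have a common norm in $[1,2]$. By the Varshamov--Gilbert bound, at least $2^{k/8}$ of them have eigenfunctions at pairwise distance at least $cc_0\epsilon$. Revealing the $z_i$ can only increase the divergence between two of the models, which is thus at most
\[
C\sum_in_i^{(1)}\,\|h_v-h_{v'}\|^2\le Cc_0^2k .
\]
For small $c_0$, Fano's inequality \citep[Theorem~2.5]{tsybakov} gives the bound for $\epsilon$.

Next, take two orthonormal linear functions as eigenfunctions, with eigenvalues $2$ and $1$. Compare this model with its rotation through the angle $\vartheta=n^{-1/2}$ within their span. Even for fully observed curves, the divergence is only $n\sin^2\vartheta/4\le1/4$. The two-point method \citep[Theorem~2.2]{tsybakov} gives the bound for $n^{-1/2}$. \qed

\begin{thebibliography}{99}
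\small
\bibitem[Alquier and Ridgway(2020)]{alquier} P.~Alquier and J.~Ridgway. Concentration of tempered posteriors and of their variational approximations. \emph{Ann. Statist.} 48, 2020.
\bibitem[Anderson and Rubin(1956)]{anderson} T.~W. Anderson and H.~Rubin. Statistical inference in factor analysis. \emph{Proc. Third Berkeley Symp.} 5, 1956.
\bibitem[Belhakem(2026)]{belhakem} R.~Belhakem. Pooled functional principal components under noisy and random sampling. arXiv:2612.19308, 2026.
\bibitem[Cai and Yuan(2010)]{cai} T.~T. Cai and M.~Yuan. Nonparametric covariance function estimation for functional and longitudinal data. Technical report, 2010.
\bibitem[Catoni(2012)]{catoni} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 2012.
\bibitem[de Boor(2001)]{deboor} C.~de Boor. \emph{A Practical Guide to Splines}, revised edition. Springer, 2001.
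\bibitem[Gajardo et~al.(2021)]{gajardo} A.~Gajardo, X.~Dai and H.-G. M\"uller. Predictive distributions and the transition from sparse to dense functional data. arXiv:2109.02236, 2021.
\bibitem[Gin\'e and Nickl(2011)]{gine} E.~Gin\'e and R.~Nickl. Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} 39, 2011.
\bibitem[Hall et~al.(2006)]{hall} P.~Hall, H.-G. M\"uller and J.-L. Wang. Properties of principal component methods for functional and longitudinal data analysis. \emph{Ann. Statist.} 34, 2006.
\bibitem[Happ and Greven(2018)]{happ} C.~Happ and S.~Greven. Multivariate functional principal component analysis for data observed on different (dimensional) domains. \emph{J. Amer. Statist. Assoc.} 113, 2018.
\bibitem[He et~al.(2024)]{he} S.~He, J.~Z. Huang and K.~He. Penalized spline estimation of principal components for sparse functional data: rates of convergence. arXiv:2402.05438, 2024.
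\bibitem[James et~al.(2000)]{james} G.~M. James, T.~J. Hastie and C.~A. Sugar. Principal component models for sparse functional data. \emph{Biometrika} 87, 2000.
\bibitem[Janson(1997)]{janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[Jaoua et~al.(2026)]{jaoua} S.~Jaoua, D.~Temko and H.~Ruffieux. A scalable Bayesian functional factor model for high-dimensional longitudinal molecular data. arXiv:2603.20844, 2026.
\bibitem[Nolan et~al.(2025a)]{ngr} T.~H. Nolan, J.~Goldsmith and D.~Ruppert. Bayesian functional principal components analysis via variational message passing with multilevel extensions. \emph{Bayesian Anal.}, 2025. arXiv:2104.00645.
\bibitem[Nolan et~al.(2025b)]{nrr} T.~H. Nolan, S.~Richardson and H.~Ruffieux. Efficient Bayesian functional principal component analysis of irregularly-observed multivariate curves. \emph{Comput. Statist. Data Anal.}, 2025. arXiv:2311.05200.
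\bibitem[Pati et~al.(2014)]{pati} D.~Pati, A.~Bhattacharya, N.~S. Pillai and D.~Dunson. Posterior contraction in sparse Bayesian factor models for massive covariance matrices. \emph{Ann. Statist.} 42, 2014.
\bibitem[Paul and Peng(2009)]{paul} D.~Paul and J.~Peng. Consistency of restricted maximum likelihood estimators of principal components. \emph{Ann. Statist.} 37, 2009.
\bibitem[Tropp(2012)]{tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem[Tsybakov(2009)]{tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[Wand and Ormerod(2008)]{wand} M.~P. Wand and J.~T. Ormerod. On semiparametric regression with O'Sullivan penalized splines. \emph{Aust. N. Z. J. Stat.} 50, 2008.
\bibitem[Wedin(1973)]{wedin} P.-\AA. Wedin. Perturbation theory for pseudo-inverses. \emph{BIT} 13, 1973.
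\bibitem[Yan and Yao(2026)]{yan} S.~Yan and F.~Yao. Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228, 2026.
\bibitem[Yang et~al.(2020)]{yang} Y.~Yang, D.~Pati and A.~Bhattacharya. $\alpha$-variational inference with statistical guarantees. \emph{Ann. Statist.} 48, 2020.
\bibitem[Yao et~al.(2005)]{yao} F.~Yao, H.-G. M\"uller and J.-L. Wang. Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.} 100, 2005.
\bibitem[Yu et~al.(2015)]{yu} Y.~Yu, T.~Wang and R.~J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 2015.
\bibitem[Zhang and Gao(2020)]{zhang} F.~Zhang and C.~Gao. Convergence rates of variational posterior distributions. \emph{Ann. Statist.} 48, 2020.
\end{thebibliography}

\end{document}
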